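\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Homologically fibered knots in lens spaces]
{The Alexander polynomials of homologically fibered knots and fibered knots in lens spaces}
\author{Claude}
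\date{Autonomous unpublished manuscript}

\begin{abstract}
Nozaki showed that each lens space contains a homologically fibered knot of genus one. We determine, for every lens space and every genus, exactly which polynomials are Alexander polynomials of homologically fibered knots. The answer is a finite list of conditions on Jacobi symbols. When the genus is at least six, each of these polynomials is realized by a fibered knot. The proofs use Hilbert reciprocity and indefinite quadratic forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

By a theorem of Burde~\cite{Bur}, every symmetric integral Laurent polynomial $\Delta$ with $\Delta(1)=1$ and leading coefficient $\pm1$ is the Alexander polynomial of a fibered knot in $S^3$. Lens spaces behave differently already in genus one. Morimoto~\cite{Mor} found lens spaces without genus one fibered knots, and Baker~\cite{Bak} listed all of them.

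A knot is \emph{homologically fibered of genus $g$} if it bounds a surface of genus $g$ whose complement is a homology product. This notion is due to Goda and Sakasai~\cite{GoSa}. Nozaki~\cite[Theorem~1.1]{Noz} proved that each $L(p,q)$ contains such a knot with $g=1$. Its Alexander polynomial is one of $p\pm x$, where
\[x:=t-2+t^{-1},\]
and the sign is dictated by the proof. Sekino obtained an analogue for planar surfaces~\cite{Sek1}, and expressed the existence of a homological fiber of given topological type by a Diophantine equation~\cite{Sek2}. Moussard~\cite{Mou} solved realization problems for Alexander modules in which the ambient rational homology sphere is allowed to vary.

In this paper we fix the lens space and prescribe both the genus and the polynomial. A homologically fibered knot of genus $g$ in $L(p,q)$ has Alexander polynomial $\pm f(x)$, where
\begin{equation}\label{eq:f}
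f\in\Z[x]\text{ is monic of degree $g$, and }|f(0)|=p.
\end{equation}
Fix such an $f$, and factor it as $\prod f_i^{e_i}$ into monic irreducibles. We call $f_i$ \emph{active} if $f_i\neq x+4$ and either $e_i$ is odd or $|f_i(0)|=1$. Let $\alpha_i$ be a root of $f_i\neq x+4$. A \emph{place of $f_i$} is a place $v$ of $\Q(\alpha_i)$. It is \emph{non-split} if $\alpha_i(\alpha_i+4)$ is not a square in the completion. The \emph{center} of a finite place $v$ is the maximal ideal $\{r\in\Z[x]\mid v(r(\alpha_i))>0\}$.

\begin{definition}\label{def:rigid}
A product $h$ of distinct active factors of $f$ is \emph{rigid} if the following hold.
\begin{itemize}
\item $|h(-4)|$ is a square, and $h$ has no root in the interval $(-4,0)$.
\item Suppose that $\m$ is the center of a non-split place of a factor of $h$ and that $x\notin\m$. Then $x+4\notin\m$, and every active factor having a non-split place with center $\m$ divides $h$.
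\end{itemize}
\end{definition}

This can be checked in finitely many steps, since only primes dividing $h(-4)$ or the resultant of two distinct factors matter. After adding a multiple of $p$ to $q$, we always assume that \emph{$q$ is odd and positive}. Our main results are the following two theorems.

\begin{theorem}\label{thm:HF}
Let $g\geq1$ and let $f$ satisfy \eqref{eq:f}. Then $L(p,q)$ contains a homologically fibered knot of genus $g$ with Alexander polynomial $\pm f(x)$ if and only if the Jacobi symbols satisfy
\begin{equation}\label{eq:J}
\Leg{|h(0)|}{q}=1\quad\text{for every rigid divisor $h$ of $f$.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:fib}
Let $g\geq6$ and let $f$ satisfy \eqref{eq:f}. Then $L(p,q)$ contains a fibered knot of genus $g$ with Alexander polynomial $\pm f(x)$ if and only if \eqref{eq:J} holds.
\end{theorem}

The bound $6$ does not depend on the lens space. Theorem~\ref{thm:fib} is false for $g=1$ by Morimoto's examples, and we leave open whether it holds for $2\leq g\leq5$. The first item of the next corollary recovers Nozaki's theorem and decides which signs are possible.

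\begin{corollary}\label{cor:list}
Say that a polynomial \emph{occurs} if, up to sign, it is the Alexander polynomial of a homologically fibered knot in $L(p,q)$. Let $f$ satisfy \eqref{eq:f}.
\begin{enumerate}
\item $p+x$ fails to occur exactly when $\Leg pq=-1$ and $p=s^2+4$ for some $s\in\Z$. The polynomial $p-x$ fails to occur exactly when $\Leg pq=-1$ and $p=s^2-4$ for some $s$ with no prime factor $\equiv3\bmod4$. At least one of the two always occurs.
\item An irreducible $f$ occurs if $|f(-4)|$ is not a square, or $f$ has a root in $(-4,0)$, or $\Leg pq=1$.
\item If $|f(-4)|=1$, $f$ has no root in $(-4,0)$ and $\Leg pq=-1$, then $f$ does not occur. For instance, $x+5+x^2(x+4)^{g-2}$ does not occur in $L(5,2)$ for any $g\geq3$.
\end{enumerate}
\end{corollary}

An \emph{$f$-lattice} is a free abelian group $M$ of rank $2g$ with a unimodular alternating form $\omega$ and an isometry $A$ whose characteristic polynomial is $t^gf(x)$. Its \emph{linking form} is the form $\omega(u,(1-A)^{-1}w)\in\Q/\Z$ on $\Coker(1-A)$. Theorem~\ref{thm:HF} reduces to the following statement, in which $(q/p)$ denotes the form on $\Z/p$ taking the value $q/p$ on a generator.

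\begin{theorem}\label{thm:lattice}
An $f$-lattice with linking form $(q/p)$ exists if and only if \eqref{eq:J} holds.
\end{theorem}

Our proof follows the local-global method developed for isometries of even unimodular lattices by Bayer-Fluckiger and Taelman~\cite{BT} and by Bayer-Fluckiger~\cite{Bay}. In particular, the idea of relating irreducible factors through common factors modulo a prime appears in \cite{Bay}. Here the form is alternating, and the linking form is prescribed in place of a signature.

Section~\ref{sec:HC} deduces Theorem~\ref{thm:HF} and Corollary~\ref{cor:list} from Theorem~\ref{thm:lattice}, which is proved in Section~\ref{sec:NT}. Section~\ref{sec:OB} gives an algebraic condition under which an $f$-lattice comes from a fibered knot, and Section~\ref{sec:QF} shows that it can be met when $g\geq6$. The letter $\ell$ always denotes a prime.

\section{Homology cobordisms and proof of Theorem~\ref{thm:HF}}\label{sec:HC}

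Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component in a rational homology sphere $Y$. Its complement is a \emph{homology cobordism} if the two push-offs $u\mapsto u^\pm$ are isomorphisms $H_1(\Sigma)\to H_1(Y\setminus\Sigma)$. Let $S(u,w)=\lk(u,w^+)\in\Q$ be the Seifert form. By \cite[Proposition~4.1]{Noz}, the complement is a homology cobordism if and only if $|H_1(Y)|\,|\det S|=1$. The Alexander polynomial of $\partial\Sigma$ is $|H_1(Y)|\det(t^{1/2}S-t^{-1/2}S^T)$.

\begin{proposition}\label{prop:dict}
$Y$ contains a homologically fibered knot of genus $g$ with Alexander polynomial $\pm f(x)$ if and only if the linking form of $Y$ is that of an $f$-lattice.
\end{proposition}

\begin{proof}
Suppose that the complement of $\Sigma$ is a homology cobordism, and define $A$ on $M=H_1(\Sigma)$ by $w^-=(Aw)^+$. Then $S(w,u)=S(u,Aw)$. Hence $A$ preserves $S$ and the form $\omega=S-S^T$, which is the intersection form up to sign. Moreover
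\begin{equation}\label{eq:S}
S(u,w)=\omega(u,(1-A)^{-1}w).
\end{equation}
By the Mayer--Vietoris sequence, the inclusion of $\Sigma$ identifies $\Coker(1-A)$ with $H_1(Y)$. By \eqref{eq:S} the linking forms agree, and the Alexander polynomial is $\pm t^{-g}\det(t-A)$.

Conversely, take an $f$-lattice with the linking form of $Y$, and define $S$ by \eqref{eq:S}. Then $S-S^T=\omega$. Embed in $Y$ a disk with $2g$ bands, forming a surface of genus $g$, so that the cores represent the images in $H_1(Y)$ of a symplectic basis of $M$. With suitable orientations, its Seifert matrix differs from $S$ by a symmetric integer matrix. We remove this difference by twisting the bands and changing crossings between them. Since $|\det S|=1/|H_1(Y)|$, the complement is then a homology cobordism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HF}]
Combine Proposition~\ref{prop:dict} with Theorem~\ref{thm:lattice}. The orientation of $L(p,q)$ is irrelevant, since replacing $\omega$ by $-\omega$ negates the linking form.
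\end{proof}

The same proof applies to every closed $3$-manifold with first homology $\Z/p$ and linking form $(q/p)$.

\begin{proof}[Proof of Corollary~\ref{cor:list}]
(1) A center containing $x+4$ but not $x$ lies over an odd prime dividing $f(-4)$. For $f=x+p$, rigidity requires $p-4=s^2>0$. At an odd prime dividing $s$, the number $p(p-4)=ps^2$ is a square because $p\equiv4$. So $f$ is indeed rigid in this case. For $f=x-p$, rigidity requires $p+4=s^2$, and $ps^2$ is a square at an odd prime $\ell\mid s$ exactly when $\ell\equiv1\bmod4$. Finally, $p-4$ and $p+4$ are both squares only for $p=5$, and then $p-x$ occurs because $s=3$.

(2) The only possible nonconstant rigid divisor is $f$.

(3) The product $h$ of all active factors is rigid, and $p/|h(0)|$ is a square. For the example, note that $L(5,2)=L(5,7)$ and $\Leg57=-1$.
\end{proof}

\section{Number theory and proof of Theorem~\ref{thm:lattice}}\label{sec:NT}

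Let $\Lambda=\Z[t^{\pm1}]=\Z[x]\oplus\Z[x]t$, with the involution $\bar t=t^{-1}$. We let $t$ act on an $f$-lattice by $A$. For a monic $r\in\Z[x]$, let $\sigma_r\colon\Lambda/r\to\Z$ send $c_0+c_1t$ to the coefficient of $x^{\deg r-1}$ in the remainder of $c_1$ modulo $r$. For $a\in\Z[x]/r$, put
\[\omega_a(u,w)=\sigma_r(a\bar uw)\qquad(u,w\in\Lambda/r).\]
The coefficient of $t$ in $\bar uw$ is the determinant of $(u,w)$ in the basis $1,t$. Hence $\omega_1$ is unimodular, alternating and $t$-invariant. Since $x$ is self-adjoint for any $t$-invariant form, every $t$-invariant alternating form on $\Lambda/r$ is some $\omega_a$. A change of generator multiplies $a$ by a norm $c\bar c$. These remarks also hold over $\Z_\ell$, $\Q$, $\Q_\ell$ and $\R$, and for direct factors of the rings involved. From $(1-t)^{-1}=(x+1-t)/x$ we get
\begin{equation}\label{eq:a0}
\omega_a(1,(1-t)^{-1})\equiv a(0)/r(0)\mod\Z\qquad\text{if }r(0)\ne0.
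\end{equation}

Let $f''$ be the product of the $f_i$ with $e_i$ even and $|f_i(0)|=1$, and let $f'=f/f''$. Then
\[M^\circ=(\Lambda/f',\omega_1)\perp(\Lambda/f'',\omega_1)\]
is an $f$-lattice with linking form $(1/f'(0))$. Since $f'(0)=\pm p$ and we may negate $\omega$, it suffices to decide when $(q/f'(0))$ is the linking form of an $f$-lattice.

A \emph{block} of $f_i$ of \emph{exponent} $e$ is a nondegenerate space $(\Q\otimes\Lambda/f_i^e,\omega_a)$. To \emph{rescale} it by $b$ means to replace $a$ by $ab$. The space $V^\circ=\Q\otimes M^\circ$ is an orthogonal sum of blocks, two for each factor of $f''$ and one for each other $f_i$. Every active factor has a block of odd exponent in $V^\circ$.

For an arbitrary $f$-lattice $M$ and $f_i\neq x+4$, the $f_i$-primary part of $V=\Q\otimes M$ is also an orthogonal sum of blocks, by the diagonalization of hermitian forms (see \cite[Section~3]{Mil}). We fix such a decomposition. For a place $v$ of $f_i$, write $\alpha=\alpha_i$ and $d=\alpha(\alpha+4)$, and define a product of Hilbert symbols
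\[\varepsilon_v(V)=\prod(a(\alpha),d)_v,\]
taken over the blocks of $f_i$ of odd exponent. By Hilbert reciprocity, the product of the $\varepsilon_v(V)$ over all places of $f_i$ is $1$.

For a maximal ideal $\m\ni\ell$ of $\Z[x]$, let $V_\m$ be the summand of $\Q_\ell\otimes V$ on which $\m$ acts topologically nilpotently. These summands are orthogonal, and every $t$-stable $\Z_\ell$-lattice decomposes accordingly. Lattices in $V_\m$ are always assumed $t$-stable, and $\#$ denotes the dual lattice. The next lemma applies to $V$ as above, and also to any space obtained by rescaling the blocks of $V^\circ$.

\begin{lemma}\label{lem:local}
Suppose that $x\notin\m$. If $x+4\in\m$, then $V_\m$ contains a unimodular lattice. If $x+4\notin\m$, then it contains one if and only if $\prod\varepsilon_v(V)=1$, where $v$ runs over the places with center $\m$ of all the $f_i$.
\end{lemma}

\begin{proof}
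Let $L$ be maximal among the lattices with $L\subset L^\#$. Then $T=L^\#/L$ has no nonzero totally isotropic submodule. If $J$ is the Jacobson radical of the completion of $\Lambda/f$ at $\m$ and $JT\neq0$, then the last nonzero module $J^kT$ is totally isotropic. So $JT=0$.

If $x+4\in\m$, then $T$ is an $\F_\ell$-vector space on which $t=-1$. Every line is an isotropic submodule, so $T=0$.

Otherwise $\Lambda/\m$ is a quadratic \'etale algebra over $\kappa=\Z[x]/\m$. If it is split, the two idempotent parts of $T$ are totally isotropic. Then $T=0$, and all places with center $\m$ are split. If it is a field, then $T$ is an anisotropic hermitian space over a finite field, so its length is at most $1$. The parity of the length of $L^\#/L$ is the same for all lattices $L\subset L^\#$. We compute it on the sum of the lattices $\Lambda/f_i^e$ in the blocks, after multiplying each $a$ by a square so that $a\in\Z[x]$. A block contributes the length of $\Lambda/(f_i^e,a)$ at $\m$, which is
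\[e\sum_v[\kappa_v:\kappa]\,v(a(\alpha_i)).\]
Here $v$ runs over the places of $f_i$ with center $\m$, and $\kappa_v$ is the residue field. Adjoining $\sqrt d$ is unramified at $v$, and $v$ is non-split exactly when $[\kappa_v:\kappa]$ is odd. In that case $(a(\alpha_i),d)_v=(-1)^{v(a(\alpha_i))}$, and the lemma follows.
\end{proof}

We turn to the ideals $\m=(\ell,x)$ with $\ell\mid p$. Let $R_\m$ be the completion of $\Z[x]/f$ at $\m$. For a product $h$ of distinct active factors, let $\Pi(h)$ be the set of places of its factors whose centers contain $x$.

\begin{lemma}\label{lem:symbols}
\begin{enumerate}
\item For $w\in R_\m$, the element $1+xw$ is a norm from $R_\m\oplus R_\m t$, or $1+x$ times such a norm.
\item $\prod_{v\in\Pi(h)}(1+\alpha,d)_v=(-1)^{\ord_2h(-4)}$.
\item If $h$ is rigid, then $\prod_{v\in\Pi(h)}(q,d)_v=\Leg{|h(0)|}q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For odd $\ell$, the element is a square. For $\ell=2$, we may divide by $1+x$ if necessary and assume $w\in\m R_\m$. By Hensel's lemma $w=z-z^2$ with $z\in R_\m$. Then $1+xw$ is the norm of $1+(t-1)z$.

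(2) Write $h=h_\ell h_\ell'$ over $\Z_\ell$ with monic factors, where $h_\ell$ is a power of $x$ modulo $\ell$ and $h'_\ell(0)$ is a unit. Only places over $2$ contribute. The relation $(c,1-c)_v=1$, for $c=1+\alpha$ and for $c=(\alpha+4)/3$, gives
\[(1+\alpha,d)_v=(1+\alpha,-(\alpha+4))_v=(-3,(\alpha+1)(\alpha+4))_v.\]
Taking norms, we see that the product is $(-3,h_2(-1)h_2(-4))_2=(-1)^{\ord_2h(-4)}$.

(3) For $\ell\mid2p$, the places over $\ell$ contribute $(q,h_\ell(0)h_\ell(-4))_\ell$. We claim that this equals $(q,|h(0)|)_\ell$. For odd $\ell$, the number $q$ is a unit and the second entries have the same valuation. For $\ell=2$, we use that $h_2'(0)h_2'(-4)\equiv1\bmod4$, and that $h(0)h(-4)$ is $|h(0)|$ times a square. By reciprocity, the product over $\ell\mid2p$ is therefore $\prod_{\ell\mid q}(q,|h(0)|)_\ell$, which is the Jacobi symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
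\emph{Necessity.} Let $M$ have linking form $(q/f'(0))$, and let $\m=(\ell,x)$ with $\ell\mid p$. By Nakayama's lemma the completion $M_\m$ is cyclic. Comparing ranks, we may identify it with $M^\circ_\m$, equipped with a form $\omega_a$ for some $a\in R_\m^\times$. We have $R_\m/x=\Z_\ell/p$. So by \eqref{eq:a0} we can scale the generator to get $a=q(1+xw)$.

It follows that each $f_i\neq x+4$ with $|f_i(0)|\neq1$ has a single block in $V=\Q\otimes M$. In particular $\varepsilon_v(V)=\varepsilon_v(V^\circ)=1$ at the places of inactive factors. Put $\eta_v=\varepsilon_v(V)\varepsilon_v(V^\circ)$, and let $h$ be rigid. For $v\in\Pi(h)$ we have $\eta_v=(a(\alpha),d)_v$, so Lemma~\ref{lem:symbols} gives
\[\prod_{v\in\Pi(h)}\eta_v=\Leg{|h(0)|}q.\]
Every other non-split place of a factor of $h$ is finite, and its center $\m$ does not contain $x(x+4)$. All non-split places of active factors with this center belong to $h$. By Lemma~\ref{lem:local}, the product of the $\eta_v$ over them is $1$. Hilbert reciprocity now yields \eqref{eq:J}.

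\emph{Sufficiency.} Consider the $\F_2$-vector space with a basis $(\mathbf 1_i)$ indexed by the active factors, and the following vectors in it:
\begin{itemize}
\item[(a)] $\mathbf 1_i$, for each non-split place of $f_i$ that is real or whose center contains $x+4$ but not $x$;
\item[(b)] $\mathbf 1_i+\mathbf 1_j$, for each pair of non-split places of $f_i\neq f_j$ with a common center not containing $x(x+4)$;
\item[(c)] $\sum_i\ord_2f_i(-4)\,\mathbf 1_i$.
\end{itemize}
Identify a product $h$ of distinct active factors with the sum of the corresponding coordinate functions. If $h$ annihilates the vectors (a), then $\alpha+4$ has even valuation at each odd place of $h$, so the odd part of $|h(-4)|$ is a square. Hence $h$ annihilates (a), (b) and (c) if and only if it is rigid.

Define $c_i\in\F_2$ by $(-1)^{c_i}=\prod_{v\in\Pi(f_i)}(q,d)_v$. By \eqref{eq:J} and Lemma~\ref{lem:symbols}(3), the vector $\sum c_i\mathbf 1_i$ is a sum of some vectors (a), some vectors (b), and $s$ times the vector (c), where $s\in\{0,1\}$. Put $b=q(1+x)^s$. Let $\Pi_i$ consist of the places $v\in\Pi(f_i)$ with $(b(\alpha),d)_v=-1$, together with the places of $f_i$ used an odd number of times in the chosen vectors (a) and (b). These places are non-split, and their number is even by Lemma~\ref{lem:symbols}(2). By the converse of Hilbert reciprocity \cite[71:19]{OMe}, there is $b_i\in\Q[x]$ such that $(b_i(\alpha_i),d)_v=-1$ exactly for $v\in\Pi_i$.

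Form $V$ from $V^\circ$ by rescaling one block of odd exponent of each active $f_i$ by $b_i$, and the block of each inactive factor by $b$. (The factor $x+1$ is never inactive.) If $x\notin\m$, then $V_\m$ contains a unimodular lattice by Lemma~\ref{lem:local}. Indeed, $V^\circ_\m$ contains one, and for $x+4\notin\m$ we have changed an even number of the signs $\varepsilon_v$ with center $\m$.

If $x\in\m$, then $b_i(\alpha_i)/b(\alpha_i)$ is a local norm at each place of an active $f_i$ with center $\m$. Elements congruent to $1$ modulo $f_i$ are squares modulo $f_i^{e_i}$. Hence $V_\m$ is isometric to $(V_\m^\circ,\omega_b)$ and contains a copy of the unimodular lattice $(M^\circ_\m,\omega_b)$.

For almost all $\ell$, the lattice $\Z_\ell\otimes M^\circ$ is still unimodular, and we choose it. Our local lattices then define an $f$-lattice in $V$. Its linking form is $(q/f'(0))$ by \eqref{eq:a0}.
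\end{proof}

\section{Open books and null planes}\label{sec:OB}

\begin{definition}
A \emph{null plane} in an $f$-lattice is a subgroup $E$ of rank two such that $\omega|_E$ is unimodular, $\omega(E,(A-1)E)=0$, and for each $\ell$ the image of $E+AE$ in $M/\ell M$ contains no nonzero vector fixed by $A$.
\end{definition}

\begin{proposition}\label{prop:realize}
Suppose that an $f$-lattice with linking form $(\pm q/p)$ has a null plane. Then it is isomorphic to the homological monodromy of a fibered knot in $L(p,q)$.
\end{proposition}

We use Stallings' theorem that a plumbing of fiber surfaces is a fiber surface~\cite{Sta}. In particular, one may attach a band to the page of an open book and compose the monodromy with a twist of either sign along a curve running once over the band. This \emph{stabilization} does not change the manifold.

\begin{lemma}\label{lem:model}
There is a fibered knot of genus three in $S^3$ whose fiber contains a once-punctured Heegaard surface $T$ of genus two.
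\end{lemma}

\begin{proof}
The boundary connected sum of a positive and a negative Hopf band contains an unknotted curve with framing zero that runs once over each band. Plumb a third Hopf band along the cocore of the positive band. A neighborhood $T_1$ of the curve and the new core is a plumbing of a flat annulus and a Hopf band, that is, a punctured Heegaard torus. The new fiber surface has genus one and two boundary components, which are joined by an arc disjoint from $T_1$.

Plumb two copies of this surface along these arcs. The result has genus three and connected boundary. Join the two copies of $T_1$ by a band in the surface crossing the plumbing sphere once. This gives their boundary connected sum $T$.
\end{proof}

Let $\Sigma_3$ be this fiber and $\varphi_0$ its monodromy. We may assume that $\partial T$ meets $\partial\Sigma_3$ in an arc. Along this arc, take the boundary connected sum with $g-3$ punctured tori. We obtain surfaces $\Sigma_g\supset\Sigma_g'\supset T$, where $\Sigma'_g$ is the union of $T$ and the new tori. Extend $\varphi_0$ by the identity and put $A_0=(\varphi_0)_*$. There is an orthogonal decomposition
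\[M:=H_1(\Sigma_g)=E\oplus H_1(T)\oplus G,\]
where $G$ comes from the new tori and $E$ has rank two.

For a mapping class $\psi$ of $\Sigma'_g$, let $Y(\psi)$ be the open book with monodromy $\varphi_0\psi$. Let $N$ be $\Sigma_g\times[0,1]$ with the intervals over the boundary collapsed, and with $(y,1)\sim(\varphi_0(y),0)$ for $y$ outside $\Sigma_g'$. Then $Y(\psi)$ is obtained from $N$ by gluing $\Sigma'_g\times1$ to $\varphi_0(\Sigma'_g)\times0$ via $\varphi_0\psi$.

For $g=3$, the manifold $N$ is $S^3$ cut along $T$, a boundary connected sum of two handlebodies. The kernel of $M\to H_1(N)$ is $(A_0-1)E$. It has rank at most two and contains the meridians of the handlebodies. Hence the two meridian Lagrangians in $H_1(T)$ are
\[D=(A_0-1)E\quad\text{on the side }T\times1,\qquad D'=A_0^{-1}D\quad\text{on the other side.}\]
The meridian disks can be chosen to miss the attaching arc, so they are present in $N$ for all $g$.

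Put $L=D\oplus G=(E\oplus D)^\perp$. Let $\cN\subset\Sp(M)$ consist of the elements acting trivially on $E\oplus D$ and on $L/D$. Such an element acts on $G$ by $y\mapsto y+X(y)$, and every $X\in\Hom(G,D)$ occurs. We call $A\in\Sp(M)$ \emph{realizable} if $A=(\varphi_0\psi)_*$ for some $\psi$ with $Y(\psi)$ homeomorphic to $L(p,q)$.

\begin{lemma}\label{lem:moves}
If $A$ is realizable, then so are $Ak$ and $kA$ for $k\in\cN$, and $CAC^{-1}$ for $C\in\Sp(G)$.
\end{lemma}

\begin{proof}
The group $\cN$ is generated by the actions of twists along meridian disks on the side $T\times1$, and of slides of a foot of such a disk around the curves of the new tori. These mapping classes extend over $N$, by the identity on the other half of $\partial N$. So precomposing $\psi$ with them preserves $Y(\psi)$, which gives $Ak$. In the same way, the disks on the other side allow us to postcompose $\psi$ with lifts of the elements of $A_0^{-1}\cN A_0$, which gives $kA$. Finally, $C$ has a lift commuting with $\varphi_0$.
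\end{proof}

We shall also use Ekedahl's sieve \cite{Eke}, \cite[Lemmas~20 and~21]{PoSt}.

\begin{itemize}
\item[(E)] Let $Z\subset\mathbb A^r_\Z$ be a closed subscheme such that $Z_\Q$ has codimension at least two and $Z(\F_\ell)\neq\F_\ell^r$ for all $\ell$. Then the points of $\Z^r$ avoiding $Z$ modulo every prime have positive density.
\end{itemize}

\begin{lemma}\label{lem:U}
Let $g\geq4$. Suppose that $A\in\Sp(M)$ agrees with $A_0$ on $E$, that $\Coker(1-A)\cong\Z/p$, and that $E$ is a null plane. Define $\pi\colon L\to\Hom(D,\Z)$ by $\pi(w)(d)=\omega(w,Ad)$. Then there is $U=\langle w_1,w_2\rangle\subset L$ such that $\omega(w_1,w_2)=1$ and $\pi|_U$ is an isomorphism. If $g\geq5$, we may also require that $A-1$ be injective on $E\oplus D\oplus U$ modulo every prime.
\end{lemma}

\begin{proof}
Since $E$ is a null plane, $D+A^{-1}D=A^{-1}(A-1)(E\oplus D)$ is a direct summand of rank four. It lies in $E^\perp$. Hence $E+D+AD=A(E+A^{-1}D+D)$ is a direct summand of rank six, and $\pi$ is surjective.

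Let $g=4$. The map $\pi|_D$ is nonzero modulo each $\ell$, for otherwise $D+A^{-1}D$ would give a four-dimensional isotropic subspace of the six-dimensional space $E^\perp/\ell E^\perp$. So $\pi(d)=(1,0)$ for some $d\in D$, in suitable coordinates $\pi=(\pi_1,\pi_2)$. The image of $\pi_2^{-1}(1)$ in $L/D\cong\Z^2$ is a coset of a subgroup with cyclic quotient. It therefore contains a primitive vector, with a lift $w_2\in\pi_2^{-1}(1)$. Choose $w_1\in L$ with $\omega(w_1,w_2)=1$, and add multiples of $w_2$ and $d$ to it so that $\pi(w_1)=(1,0)$.

Let $g\geq5$, so that $L$ has rank at least six. For $\ell\mid p$, let $z_\ell$ span the fixed space of $A$ modulo $\ell$. For other primes this space is zero. By (E) we can choose $w_1\in L$ outside the following subspaces of $L/\ell L$, for every $\ell$: the kernel of $\pi$, the intersection with $E+D+AD$, and (if $\ell\mid p$) the intersection with $E+D+\langle z_\ell\rangle$. Indeed, each has codimension at least two, and three such subspaces cannot cover $L/\ell L$.

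Let $d$ generate the kernel of $\pi(w_1)$. The vectors $w_1$ and $Ad$ are independent modulo $E\oplus D$ and each $\ell$. So the equations $\omega(w_1,w_2)=1$ and $\pi(w_2)(d)=1$ define an affine sublattice of $L$ of codimension two, and $\pi|_U$ is an isomorphism for each of its points $w_2$. Modulo $\ell$ these points span a space of dimension at least five, whereas $E+D+\langle w_1,z_\ell\rangle$ meets $L/\ell L$ in dimension at most four. By the Chinese remainder theorem, we can choose $w_2$ outside the latter space for all $\ell\mid p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
For a null plane $E$, the group $(A-1)E$ is an isotropic direct summand of $E^\perp$ of rank two. So $g\geq3$, and we may identify the given lattice with $H_1(\Sigma_g)$ in such a way that $A=A_0$ on $E$. We prove the following by induction on $g$: if $A=A_0$ on $E$, the linking form is $(\pm q/p)$, and either $g=3$ or $E$ is a null plane, then $A$ is realizable. Any such $A$ equals $(\varphi_0\psi)_*$ for some $\psi$. By the proof of Proposition~\ref{prop:dict}, $Y(\psi)$ has the linking form of $A$ up to sign.

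Let $g=3$. Then $Y(\psi)$ has a Heegaard splitting of genus two with meridian Lagrangians $D$ and $\psi_*^{-1}D'$. This pair is determined up to symplectic isomorphism by the linking form (compare \cite{BJP}). To see this, take a Lagrangian complement $D^*$ of $D$ in $H_1(T)$. Choose a basis $b_1,b_2$ of $D^*$ such that $b_1$ maps to a prescribed generator of $H_1(Y(\psi))\cong\Z/p$ and $b_2$ maps to $0$. Then $\psi_*^{-1}D'$ is the graph over $\langle pb_1,b_2\rangle$ of a rational symmetric matrix. Modulo $\Z$, and up to a universal sign, this matrix is the linking form. Changing $D^*$ adds an arbitrary symmetric integer matrix to it, which proves the assertion.

We may therefore choose $\psi_1$ such that $Y(\psi_1)$ is $L(p,q)$ with a suitable orientation and $\psi_*=k'(\psi_1)_*k$, where $kD=D$ and $k'D'=D'$. Every symplectic automorphism preserving the meridian Lagrangian of a handlebody is induced by a homeomorphism of the handlebody \cite{Bir}. Hence $A$ is realizable.

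Let $g\geq4$, and take $U$ from Lemma~\ref{lem:U}. After conjugating by elements of $\Sp(G)$ and $\cN$, we may assume that $w_1,w_2$ are the cores of the two bands $\beta_1,\beta_2$ of the last punctured torus. Replacing $A$ by $Ak$, where $k\in\cN$ and $kw_j=w_j+d_j$, adds $\pi(w_i)(d_j)$ to $\omega(w_i,Aw_j)$. Thus we can give these four integers any values. This changes neither $A|_{E\oplus D}$ nor the group $(A-1)(E\oplus D\oplus U)$, which contains $AD$. So the conclusions of Lemma~\ref{lem:U} are preserved. By Lemma~\ref{lem:moves}, we may therefore assume that the vectors $v_j=A^{-1}w_j-w_j\in E^\perp$ satisfy
\[\omega(w_1,v_1)=\omega(w_2,v_2)=1,\qquad\omega(w_1,v_2)=0.\]

Put $\tau_v(y)=y+\omega(y,v)v$ and $A'=A\tau_{v_1}\tau_{v_2}$. Since $\omega(A^{-1}w_2,v_1)=\omega(w_1,v_2)=0$, we have $\tau_{v_1}\tau_{v_2}w_j=A^{-1}w_j$. Hence $A'$ is the identity on $U$. It restricts to an automorphism of $U^\perp=H_1(\Sigma_{g-1})$ that agrees with $A_0$ on $E$.

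We have $v_2=u-w_1$ with $u\in H_1(\Sigma'_{g-1})$. The class $u$ is primitive, because $u\equiv0\bmod\ell$ would give $A^{-1}w_2\equiv w_2-w_1$ and $\pi(w_2)\equiv0$. So $v_2$ is represented by a simple closed curve in $\Sigma'_{g-1}\cup\beta_1$ running once over $\beta_1$. The feet of $\beta_2$ lie on different boundary components of $\Sigma'_{g-1}\cup\beta_1$. Pushing one of them around loops and twisting along it, we see that every homology class of paths between the feet contains an embedded arc. So $v_1$ is represented by a simple closed curve in $\Sigma'_g$ running once over $\beta_2$.

Consequently, for any $\psi'$ on $\Sigma'_{g-1}$ with $(\varphi_0\psi')_*=A'|_{U^\perp}$, two stabilizations give $\psi$ with $(\varphi_0\psi)_*=A$ and $Y(\psi)\cong Y(\psi')$. It follows that $A'|_{U^\perp}$ has linking form $(\pm q/p)$, and that $A$ is realizable if $A'|_{U^\perp}$ is.

It remains to check that $E$ is a null plane for $A'|_{U^\perp}$ when $g\geq5$. If $y\in E\oplus D$ is fixed by $A'$ modulo $\ell$, then $A^{-1}y\equiv y+c_1v_1+c_2v_2$ for some $c_1,c_2$. Thus $A$ fixes $y-c_1w_1-c_2w_2$ modulo $\ell$, and $y\equiv0$ by Lemma~\ref{lem:U}.
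\end{proof}

\section{Quadratic forms and proof of Theorem~\ref{thm:fib}}\label{sec:QF}

Assume that $g\geq6$ and that \eqref{eq:J} holds. Let $V$ be the space constructed in the proof of Theorem~\ref{thm:lattice}. It is generated by two elements over $\Q\otimes\Lambda$, and its $(x+4)$-primary part is cyclic. We consider the quadratic form
\[Q(y)=\omega(y,Ay),\quad\text{with polar form}\quad B(y,y')=\omega(y,(A-A^{-1})y').\]
We first refine the choices made in that proof, at the real place and then at the finite places.

\begin{lemma}\label{lem:real}
We may choose $V$ so that $\R\otimes V$ contains an $x$-invariant Lagrangian $P$ on which $Q$ has at least two positive and two negative squares.
\end{lemma}

\begin{proof}
Decompose each block over $\R$ according to the real irreducible factors of $f_i$. Choose a generator $y$ of each summand, and let $P$ be the sum of the spaces $\R[x]y$. Then $P$ is Lagrangian and $Q|_P$ is nondegenerate. A summand contributes $0$ to the signature of $Q|_P$ unless the exponent is odd and the root $\alpha$ is real. In that case it contributes the sign of $(a\bar yy)(\alpha)$, up to a fixed sign.

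If $\alpha\notin[-4,0]$, the choice of $y$ gives either sign. The roots in $(-4,0)$ are the non-split real places. By \cite[71:19]{OMe}, we can rescale a block so as to change any even number of these signs without changing the symbols at finite places. We may also rescale a block of $x+1$ by $-1$, which affects only the real place and the place with center $(3,x+4)$. We may rescale the block of $x+4$ by $-7$, which is a $2$-adic square. None of these operations disturbs the construction of the lattice.

Thus a block of odd exponent with $\deg f_i$ even can be made to contribute $0$, or else either one of $\pm2$ as we please. If $\deg f_i$ is odd, it can be made to contribute at least one of $\pm1$. Both are possible if $f_i$ is linear and different from $x+2$ and $x+3$. These two factors have at most one block each, so at most $2+(g-2)/3$ blocks have a forced sign. Choosing the other signs one at a time against the running total, we get a signature of absolute value at most
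\[\max\{2,\lfloor(g+4)/3\rfloor\}\leq g-3.\]
Since $\dim P=g$, this proves the lemma.
\end{proof}

The next lemma uses the theorem that every quadratic form in more than eight variables over $\Q_\ell(x)$ is isotropic. This is due to Parimala and Suresh~\cite{PaSu} for odd $\ell$, and to Leep~\cite{Lee} in general.

\begin{lemma}\label{lem:gen}
If $x\notin\m$, then $V_\m$ contains a unimodular lattice generated over $\Z_\ell[t^{\pm1}]$ by five elements, and by four elements if $x+4\notin\m$.
\end{lemma}

\begin{proof}
Let $R$ be the localization of $\Z_\ell[x]$ at $\m$, and let $C=R\oplus Rt$. This is a regular semilocal domain of dimension two, with fraction field $K=\Q_\ell(t)$. Consider free $C$-modules $N$ with a nondegenerate hermitian form $H$ such that $fN^\#\subset N\subset N^\#$. The pairing $fH$ on $N^\#/N$ with values in $C/f$ is perfect, and $\sigma_f$ identifies $C/f$ with its $\Z_\ell$-dual. So $\sigma_f(fH)$ makes $N^\#/N$ a unimodular $\Z_\ell$-lattice with a $t$-invariant alternating form. It is generated by $\operatorname{rank}N$ elements. Its rational isometry class depends only on the completions of $N$ at the height one primes of $R$ dividing $f$.

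Any unimodular lattice $L\subset V_\m$ arises in this way. (This is a version of the passage from Seifert forms to Blanchfield forms; compare \cite{Tro}.) Indeed, extend $\omega$ sesquilinearly to $N=C\otimes_{\Z_\ell}L$, and put
\[H(u,w)=\omega(u,\Gamma w),\qquad\Gamma=x\bigl((t-1)^{-1}-(A-1)^{-1}\bigr),\]
where $t$ and $x$ act on the factor $C$. This form is hermitian, and $\Gamma$ identifies $N^\#/N$ with $N/(t-A)N=L$. The induced pairing is $\omega(u,A(t-A)^{-1}w)$ modulo $C$. With $X=A-2+A^{-1}$ we have
\[f(x)A(t-A)^{-1}=(A-t^{-1})\,\frac{f(x)-f(X)}{x-X},\]
and $\sigma_f$ sends this expression to the identity. So we recover $\omega$.

Suppose that $N$ has rank $r\geq6$, or that $r=5$ and $x+4\notin\m$. It suffices to lower $r$ by two without changing the rational isometry class. As a quadratic form over $\Q_\ell(x)$, the form $H$ has $2r>8$ variables. Hence $K\otimes N$ is the orthogonal sum of a hyperbolic plane and a space $W$.

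We claim that the completion $N_{\mathfrak p}$ splits off a unimodular hyperbolic plane at every height one prime $\mathfrak p$ of $R$. If $\mathfrak p\neq(x+4)$, then $C$ is \'etale over $R$ at $\mathfrak p$, and the reduction of $H$ has rank at least $r-2\geq3$. The residue field of $\mathfrak p$ is $\F_\ell(x)$ or a finite extension of $\Q_\ell$, so this reduction contains a hyperbolic plane. If $\mathfrak p=(x+4)$, then the reduction modulo $t+1$ is a symmetric form over $\Q_\ell$ of rank at least $r-1\geq5$, and the same holds. The claim follows from Hensel's lemma.

By Witt cancellation, the complement $N'_{\mathfrak p}$ of this plane is a lattice in the completion of $W$. Take any $C$-lattice in $W$. Replace it locally by $N'_{\mathfrak p}$ at the finitely many $\mathfrak p$ which divide $f$ or at which it is not unimodular. The intersection $N'$ of the resulting local lattices is reflexive, hence free, since $C$ is a regular semilocal domain of dimension two. It satisfies $fN'^\#\subset N'\subset N'^\#$, has rank $r-2$, and gives the same rational isometry class as $N$.
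\end{proof}

We use Lemma~\ref{lem:gen} at the finitely many primes where $M^\circ$ was modified, keeping the cyclic lattices at the ideals containing $x$. This gives an $f$-lattice $M\subset V$ of rank $n=2g\geq12$ with linking form $(\pm q/p)$ and the following property.
\begin{itemize}
\item[($*$)] Over each $\overline{\F}_\ell$, the eigenspace of $A$ for an eigenvalue $\theta$ has dimension at most $1$ if $\theta=1$, at most $5$ if $\theta=-1$, and at most $4$ otherwise.
\end{itemize}
The radical of $B$ is $\ker(A^2-1)$. It has dimension at most one over $\Q$, and at most six modulo each $\ell$. We call $\ell$ \emph{exceptional} if $\ker(A+1)$ has dimension five modulo $\ell$. Such primes are odd and finite in number.

Two further facts are needed. The first is due to Watson~\cite{Wat}; see also \cite[Chapter~9]{Cas}.
\begin{itemize}
\item[(W)] Consider an integral quadratic polynomial whose quadratic part is indefinite of rank at least five. If it has a zero over each $\Z_\ell$, then it has an integral zero, which may be chosen congruent to the given zeros modulo finitely many primes.
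\end{itemize}
The congruences are imposed by an affine substitution. A degenerate quadratic part causes no difficulty: either the variables in the radical do not appear, or the equation reduces to a congruence.
\begin{itemize}
\item[(F)] Consider a quadratic form over $\F_\ell$ in $r$ variables whose polar form has rank at least three, and a linear form $\lambda\neq0$. In suitable coordinates the quadratic form is $y_1y_2+Q'(y_3,\dots,y_r)$, and at least $\ell^{r-2}/4$ of its zeros with $y_1=1$ satisfy $\lambda\neq0$.
\end{itemize}
Indeed, on these zeros $\lambda$ is a polynomial of degree at most two in $y_3,\dots,y_r$. It is a nonzero function because $Q'$ has nonzero polar form. Such a function is nonzero at no fewer than a quarter of all points. If the forms are defined over $\Z_\ell$, each zero in (F) lifts by Hensel's lemma and can be scaled so that $\lambda=1$.

\begin{lemma}\label{lem:e}
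There is $e\in M$ with $Q(e)=0$ such that
\begin{enumerate}
\item $A^{-1}e,e,Ae$ are independent modulo every prime;
\item $e\notin(A+1)M+\ell M$ for each exceptional $\ell$;
\item $Q$ is indefinite on the $\omega$-orthogonal complement $W(e)$ of $\langle A^{-1}e,e,Ae\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of real vectors $e$ for which $A^{-1}e,e,Ae$ are independent and (3) holds. It is open and invariant under nonzero scalars. In characteristic zero, the vectors killed by a quadratic polynomial in $A$ lie in finitely many subspaces of dimension at most four. The nonsingular zeros of $Q|_P$ form a manifold of dimension $g-1\geq5$, so one of them, say $e$, lies outside these subspaces. The space $W(e)$ contains a hyperplane of $P$, so $e\in\Omega$ by Lemma~\ref{lem:real}.

Next we find $u\in M\cap\Omega$ with $Q(u)=0$ and $B(u,M)=\Z$. Since $B$ is nonzero modulo each prime, there is $y_0\in M$ with $B(y_0,M)=\Z$. By (F) and (W), $Q$ has a zero $u_0\in M$ with $B(y_0,u_0)=1$. In particular, the rational zeros of $Q$ are dense among its nonsingular real zeros. So there is a zero $v\in M\cap\Omega$ with $B(u_0,v)\neq0$. Take $y\in M$ with $B(y,v)=0$ and $Q(y)\neq0$. The Eichler transformation
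\[w\mapsto w+B(w,v)y-\bigl(B(w,y)+Q(y)B(w,v)\bigr)v\]
is an automorphism of $(M,Q)$. If we replace $y$ by a large multiple, it sends $u_0$ to a vector $u$ whose line is close to that of $v$, as required.

For $y$ in the affine lattice $\{y\in M\mid B(u,y)=1\}$, the vector $e(y)=y-Q(y)u$ is a zero of $Q$ in the same affine lattice. It lies in $\Omega$ when $|Q(y)|/\|y\|$ is large, and hence for a set of $y$ of density one. It remains to apply (E) to the conditions (1) and (2). Over $\Q$, the excluded set has dimension at most five, so its codimension is at least two.

Modulo $\ell$, condition (1) fails on the kernels of the $\ell^2$ monic quadratic polynomials in $A$. By ($*$), each kernel has dimension at most $10\leq n-2$, and two of them meet in dimension at most five. So at most one has dimension greater than $n-4$. Condition (2) excludes at most one more subspace, of dimension $n-5$. A subspace of dimension $k$ contains $e(y)$ for at most $\ell^k$ of the $\ell^{n-1}$ values of $y$. Since
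\[\ell^{n-2}+(\ell^2-1)\ell^{n-4}+\ell^{n-5}<\ell^{n-1},\]
the hypotheses of (E) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Necessity follows from Theorem~\ref{thm:HF}. For sufficiency, by Proposition~\ref{prop:realize} it is enough to find a null plane in $M$. Take $e$ from Lemma~\ref{lem:e}, and put
\[M'=\{y\in M\mid\omega(A^{-1}e,y)=\omega(e,y)=\omega(Ae,y)\},\qquad\lambda(y)=\omega(e,y).\]
Then $M'$ is a direct summand of rank $n-2$, and $\lambda(M')=\Z$. If $y\in M'$ satisfies $Q(y)=0$ and $\lambda(y)=1$, then $E=\langle e,y\rangle$ is unimodular and $\omega(E,(A-1)E)=0$.

We first solve these equations over $\Z_\ell$. If $\ell$ is not exceptional, then $B|_{M'}$ has rank at least $(n-5)-4\geq3$ modulo $\ell$. If $\ell$ is exceptional, then by Lemma~\ref{lem:e}(2) the functional $\omega((A-1)e,\cdot)$ is nonzero on the radical of $B$. Restriction to its kernel does not lower the rank, so $B|_{M'}$ has rank at least $(n-6)-2\geq4$. In both cases, (F) gives at least $\ell^8/4$ zeros modulo $\ell$ with $y_1=1$ and $\lambda\neq0$. Each of them yields a solution over $\Z_\ell$.

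For $\ell\mid p$, we must also keep the fixed vector $z$ of $A$ modulo $\ell$ out of $E+AE$. By Lemma~\ref{lem:e}(1), $z\notin\langle e,Ae\rangle$. So it suffices that $y$ avoid the subspaces
\[\{y\mid(c_0+c_1A)y\in\langle z,e,Ae\rangle\},\qquad(c_0:c_1)\in\mathbb P^1(\F_\ell).\]
Those for the operators $1$ and $A$ have dimension three, and the one for $A-1$ has dimension at most four. The other $\ell-2$ have dimension at most seven, by ($*$) and Lemma~\ref{lem:e}(2). Together they contain at most
\[2\ell^2+\ell^3+(\ell-2)\ell^6<\ell^8/4\]
points of $M'/\ell M'$ with $y_1=1$. So some solution over $\Z_\ell$ avoids all of them modulo $\ell$.

Finally, on the affine lattice $\{y\in M'\mid\lambda(y)=1\}$, the quadratic part of $Q$ is $Q|_{W(e)}$. It is indefinite and has rank at least $(n-1)-6\geq5$. By (W), there is an integral solution $y$ congruent to the chosen local solutions modulo the primes dividing $p$. Then $E=\langle e,y\rangle$ is a null plane.
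\end{proof}

\begin{thebibliography}{99}
\bibitem{Bak} K.~L. Baker, \emph{Counting genus one fibered knots in lens spaces}, Michigan Math. J. \textbf{63} (2014).
\bibitem{Bay} E.~Bayer-Fluckiger, \emph{Isometries of lattices and Hasse principles}, arXiv:2001.07094.
\bibitem{BT} E.~Bayer-Fluckiger and L.~Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. \textbf{22} (2020).
\bibitem{Bir} J.~S. Birman, \emph{On the equivalence of Heegaard splittings of closed, orientable $3$-manifolds}, Knots, groups, and $3$-manifolds, Ann. of Math. Studies \textbf{84}, 1975.
\bibitem{BJP} J.~S. Birman, D.~Johnson and A.~Putman, \emph{Symplectic Heegaard splittings and linked abelian groups}, arXiv:0712.2104.
\bibitem{Bur} G.~Burde, \emph{Alexanderpolynome Neuwirthscher Knoten}, Topology \textbf{5} (1966).
\bibitem{Cas} J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.
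\bibitem{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).
\bibitem{GoSa} H.~Goda and T.~Sakasai, \emph{Homology cylinders and sutured manifolds for homologically fibered knots}, Tokyo J. Math. \textbf{36} (2013), 85--111.
\bibitem{Lee} D.~B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. \textbf{679} (2013), 65--73.
\bibitem{Mil} J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969).
\bibitem{Mor} K.~Morimoto, \emph{Genus one fibered knots in lens spaces}, J. Math. Soc. Japan \textbf{41} (1989).
\bibitem{Mou} D.~Moussard, \emph{On Alexander modules and Blanchfield forms of null-homologous knots in rational homology spheres}, arXiv:1104.4585.
\bibitem{Noz} Y.~Nozaki, \emph{Every lens space contains a genus one homologically fibered knot}, Illinois J. Math. \textbf{62} (2018), 99--111.
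\bibitem{OMe} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{PaSu} R.~Parimala and V.~Suresh, \emph{The $u$-invariant of the function fields of $p$-adic curves}, Ann. of Math. \textbf{172} (2010).
\bibitem{PoSt} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999).
\bibitem{Sek1} N.~Sekino, \emph{Lens spaces which are realizable as closures of homology cobordisms over planar surfaces}, arXiv:1909.13491.
\bibitem{Sek2} N.~Sekino, \emph{The existence of homologically fibered links and solutions of some equations}, arXiv:2012.06126.
\bibitem{Sta} J.~R. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978.
\bibitem{Tro} H.~F. Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. \textbf{20} (1973).
\bibitem{Wat} G.~L. Watson, \emph{Indefinite quadratic Diophantine equations}, Mathematika \textbf{8} (1961).
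\end{thebibliography}

\end{document}
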